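\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{triangular}{Theorem \ref{main}$'$}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\C{\mathbb{C}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Aff{\operatorname{Aff}}
\newcommand\Upp{\operatorname{Upp}}
\newcommand\Uni{\operatorname{Uni}}
\newcommand\id{\operatorname{id}}

\begin{document}

\title[Solvable linear approximate groups]
{Solvable linear approximate groups: a proof by fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breuillard and Green that an
approximate subgroup of a solvable subgroup of $\GL_n(\C)$ is polynomially
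controlled by an approximate group generating a nilpotent group of step at most
$n-1$. The proof combines a fixed point lemma for affine maps of the line with
Gaussian elimination. It needs no sum-product estimate, and the exponent it
gives is linear in $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a simpler proof of the main theorem of Breuillard and Green
\cite{bg} on \emph{approximate groups} of complex matrices. We begin with the
two notions that occur in its statement, using the conventions of that paper.

\begin{definition}[Approximate groups]\label{approx}
Let $K \geq 1$. A finite subset $A$ of a group is a \emph{$K$-approximate
group} if $\id \in A = A^{-1}$ and $A^2 \subseteq XA$ for some set
$X = X^{-1} \subseteq A^2$ with at most $K$ elements.
\end{definition}

\begin{definition}[Control]
A finite set $A$ is \emph{$K$-controlled} by a set $B$ in the same group if
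$|B| \leq K|A|$ and $A \subseteq XB \cap BX$ for some set $X$ with at most $K$
elements.
\end{definition}

\textsc{Solvable groups of matrices.} Denote by $\Upp_n(\C)$ the group of
invertible upper-triangular matrices, and by $\Uni_n(\C)$ the subgroup in which
all diagonal entries are $1$. Like \cite{bg}, we pass from solvable groups to
triangular ones by a classical theorem of Mal'cev \cite{malcev} (see
\cite[Theorem 3.6]{wehrfritz}). It is the only result that our proof quotes.

\begin{theorem}[Mal'cev]\label{malcev-thm}
For each $n$ there is a number $F(n)$ such that every solvable subgroup of
$\GL_n(\C)$ has a subgroup of index at most $F(n)$ which can be conjugated into
$\Upp_n(\C)$.
\end{theorem}

Here is \cite[Theorem 1.4]{bg}, with the constants that our argument provides.

\begin{theorem}[Breuillard--Green]\label{main}
Let $n \geq 2$ and $K \geq 1$, and let $A$ be a $K$-approximate group inside a
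solvable group $G \leq \GL_n(\C)$. Then $A$ is
$2F(n)(2K^3)^{6(n-1)}$-controlled by a $2K^3$-approximate group
$B \subseteq A^2$ such that $\langle B \rangle$ is nilpotent of step at most
$n-1$ and lies in a conjugate of $\Upp_n(\C)$.
\end{theorem}

\emph{Remarks.} For $K \geq 2$ both constants are at most $K^{C_n}$, which is
the form they take in \cite{bg}. That form has to be read with $K$ bounded away
from $1$, as the $1$-approximate group $S_3 \leq \GL_2(\C)$ shows. When $n = 1$
the conclusion has to be read as saying that $\langle B \rangle$ is abelian,
and $B = A$ will do.

The proof in \cite{bg} is an induction on $n$. At each stage one passes to
large subsets using two projections onto $\Upp_{n-1}(\C)$, reaches the corner
entry by nested commutators, and applies Solymosi's sum-product estimate there.
Tointon's book \cite{tointon} has an account which also rests on sum-product.
Gill and Helfgott \cite{gh}, over prime fields, and Eberhard, Murphy, Pyber and
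Szab\'o \cite{emps}, over all fields, prove theorems of the same kind by a
pivoting theorem for groups of automorphisms and a descent through the
unipotent part. Their setting is harder than ours.

The proof below has two steps. First, a single injection into $A^7$ shows that
a $K$-approximate group of maps $z \mapsto \alpha z + \beta$ with more than
$K^6$ slopes has a common fixed point. Second, each such fixed point gives a
change of basis which clears one matrix entry throughout the group generated.
This leaves a block-diagonal group in which the nilpotent subgroup is visible.
No commutators, Ruzsa inequalities or fibre estimates are needed, and in the
triangular case we never pass to a subset of $A$.

The ingredients have precedents. Sets of affine maps with small product set
were described by Elekes \cite{elekes}; see also
\cite{breuillard,helfgott-survey,murphy}. Our first step is a case of the pivot
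argument \cite{gk,helfgott-sl3}, in the form used in \cite{bgt,ps} to show that
the family of tori meeting $A^2$ in a regular element is invariant under
conjugation, and we claim no novelty for that idea. The distinction between
ratios of diagonal entries taking few values and those taking many is already
in \cite{bg}, and reappears as the ``small roots'' of \cite{emps}. Our second
step is the matrix form of the standard splitting of a module into blocks whose
composition factors have no extensions with one another. What appears to be new
is the use of this splitting to deduce the whole theorem directly from the
affine case.

\section{Preliminaries on approximate groups}

Two facts are immediate from Definition \ref{approx}. A homomorphic image of a
$K$-approximate group is a $K$-approximate group. Also
$A^m \subseteq X^{m-1}A$ by induction, so that $|A^m| \leq K^{m-1}|A|$.

The first lemma is standard (compare \cite{tointon}). Its only purpose is to
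convert statements about cosets into statements about control.

\begin{lemma}[Passing to a subgroup]\label{subgroup}
Let $A$ be a $K$-approximate group, let $H$ be a subgroup of the ambient group,
and put $B := A^2 \cap H$. Then $B$ is a $2K^3$-approximate group. If $A$ meets
at most $M$ left cosets of $H$, then $A$ is covered by at most $M$ left
translates of $B$ and is $\max(K,2M)$-controlled by $B$.
\end{lemma}

\begin{proof}
Clearly $\id \in B = B^{-1}$, and $B^2 \subseteq A^4 \subseteq X^3A$. Form a
set $Z$ by choosing a point from each nonempty set $B^2 \cap xA$ with
$x \in X^3$. If $z,w$ lie in the same such set then
$z^{-1}w \in A^2 \cap H = B$. Hence $B^2 \subseteq ZB$, and $Z \cup Z^{-1}$ is
the set required by Definition \ref{approx}.

Now let $Y \subseteq A$ contain one point from each left coset of $H$ meeting
$A$. If $y \in Y$ and $a \in A \cap yH$ then $y^{-1}a \in B$. Thus
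$A \subseteq YB$, and taking inverses gives $A \subseteq BY^{-1}$. Finally
$|Y \cup Y^{-1}| \leq 2M$ and $|B| \leq |A^2| \leq K|A|$.
\end{proof}

The second lemma takes the place of the sum-product theorem. Let $\Aff(\C)$ be
the group of maps $z \mapsto \alpha z + \beta$ with $\alpha \neq 0$. The
\emph{slope} $\alpha$ defines a homomorphism to $\C^{\times}$. Two distinct
affine maps agree at no more than one point, and at exactly one if their slopes
differ.

\begin{lemma}[Many slopes force a fixed point]\label{fixed}
If the elements of a $K$-approximate group $A \subseteq \Aff(\C)$ have more
than $K^6$ different slopes, then they have a common fixed point.
\end{lemma}

\begin{proof}
Let $P$ be the set of points at which two distinct elements of $A$ agree. It is
finite, and it is nonempty because there are at least two slopes. It suffices
to show that $a(P) \subseteq P$ for all $a \in A$, since then every $a \in A$
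permutes $P$ and so fixes the barycentre $|P|^{-1}\sum_{p \in P} p$.

Suppose instead that $q := a(p) \notin P$ for some $a \in A$ and $p \in P$. By
the definition of $P$, some $h \in A^2 \setminus \{\id\}$ fixes $p$. Then
$g := aha^{-1}$ lies in $A^4$ and has $q$ as its only fixed point. Let
$S \subseteq A$ contain one element of each slope occurring in $A$, and
consider the map
\[
S \times A \longrightarrow A^7, \qquad (s,x) \longmapsto s\,xgx^{-1}.
\]
The slope of $s\,xgx^{-1}$ is the slope of $s$ times that of $g$, so it
determines $s$. We then know $xgx^{-1}$, and hence its unique fixed point
$x(q)$. Since $q \notin P$, this determines $x$. The map is therefore
injective, and $|S||A| \leq |A^7| \leq K^6|A|$, contrary to hypothesis.
\end{proof}

\section{Proof of the main theorem}

For triangular matrices we prove the following sharper statement.

\begin{triangular}
Let $n \geq 2$ and let $A \subseteq \Upp_n(\C)$ be a $K$-approximate group.
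Then $\langle A \rangle$ has a normal subgroup $N$, nilpotent of step at most
$n-1$, such that $A$ meets at most $K^{6(n-1)}$ cosets of $N$.
\end{triangular}

\begin{proof}[Deduction of Theorem \ref{main}]
By Theorem \ref{malcev-thm} we may assume, after a conjugation, that $G$ has a
subgroup $H \leq \Upp_n(\C)$ of index at most $F(n)$. By Lemma \ref{subgroup},
$A$ is covered by at most $F(n)$ left translates of the $2K^3$-approximate
group $A^2 \cap H$. Applying Theorem \ref{main}$'$ to $A^2 \cap H$, we obtain a
subgroup $N \leq H$, nilpotent of step at most $n-1$, such that $A$ meets at
most
\[
M := F(n)(2K^3)^{6(n-1)}
\]
left cosets of $N$. By Lemma \ref{subgroup} again, $B := A^2 \cap N$ is a
$2K^3$-approximate group which $2M$-controls $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$'$]
Put $\Gamma := \langle A \rangle$. Each ratio $\chi_{ij}(g) := g_{ii}/g_{jj}$
is a homomorphism $\Gamma \to \C^{\times}$. Form a graph on $\{1,\dots,n\}$ by
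joining distinct $i$ and $j$ when $|\chi_{ij}(A)| \leq K^6$, a condition
symmetric in $i$ and $j$. Write $i \sim j$ if $i$ and $j$ lie in the same
connected component. Conjugation by an element of $\Uni_n(\C)$ preserves
diagonal entries, and hence the graph. We claim that after such a conjugation
\begin{equation}\label{block}
g_{ij} = 0 \quad \text{for all } g \in \Gamma
\end{equation}
whenever $i \not\sim j$.

We treat the pairs $i < j$ with $i \not\sim j$ one at a time, in order of
increasing $j-i$, breaking ties arbitrarily. Let $(i,j)$ be the current pair.
If $i < k < j$ then $i \not\sim k$ or $k \not\sim j$, and the pair in question
has already been treated. Hence $g_{ik}h_{kj} = 0$ for all $g,h \in \Gamma$,
and so
\[
(gh)_{ij} = g_{ii}h_{ij} + g_{ij}h_{jj}.
\]
This says that the formula
\[
\rho(g)(z) := \frac{g_{ii}z + g_{ij}}{g_{jj}}
\]
defines a homomorphism $\rho : \Gamma \to \Aff(\C)$. The set of slopes of the
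$K$-approximate group $\rho(A)$ is $\chi_{ij}(A)$, which has more than $K^6$
elements because $i$ and $j$ are not joined. By Lemma \ref{fixed}, some
$\xi \in \C$ is fixed by $\rho(A)$, and therefore by $\rho(\Gamma)$.

Conjugate by $u := \id + \xi E_{ij}$, where $E_{ij}$ is the usual matrix unit.
As $E_{ij}gE_{ij} = g_{ji}E_{ij} = 0$, we have
\[
u^{-1}gu = g + \xi\, gE_{ij} - \xi\, E_{ij}g.
\]
The new $(i,j)$ entry is $g_{ij} + \xi g_{ii} - \xi g_{jj}$, which vanishes
because $\rho(g)(\xi) = \xi$. The only other entries that can change are in
positions $(k,j)$ with $k < i$ and $(i,l)$ with $l > j$. These are strictly
further from the diagonal than $(i,j)$, so the zeros obtained earlier survive.
This proves the claim.

Now define
\[
N := \{ g \in \Gamma : g_{ii} = g_{jj} \text{ whenever } i \sim j \}.
\]
Choose a spanning tree in each component of the graph. These trees have at most
$n-1$ edges in all, and $N$ is the common kernel of the corresponding
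homomorphisms $\chi_{ij}$, each of which takes at most $K^6$ values on $A$. So
$N$ is normal in $\Gamma$, and $A$ meets at most $K^{6(n-1)}$ of its cosets.

By \eqref{block}, $\Gamma$ preserves the subspace spanned by
$\{e_i : i \in J\}$ for each component $J$. On this subspace every element of
$N$ acts as an upper-triangular matrix with constant diagonal. Thus $N$ embeds
in
\[
\prod_J \big( \C^{\times} \times \Uni_{|J|}(\C) \big).
\]
Since $\Uni_m(\C)$ is nilpotent of step $m-1$ and $n \geq 2$, this group is
nilpotent of step at most $n-1$.
\end{proof}

\emph{Remarks.} (i) The only property of the field $\C$ used for Theorem
\ref{main}$'$ is that one can divide by $|P|$ in Lemma \ref{fixed}. That
theorem therefore holds over every field of characteristic zero.

(ii) The variant for sets of small tripling, \cite[Theorem 1.4$'$]{bg}, follows
as well. If $A \subseteq \Upp_n(\C)$ and $|A^3| \leq K|A|$ with $K \geq 2$,
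then $(A \cup \{\id\} \cup A^{-1})^3$ is a $K^{O(1)}$-approximate group
\cite[Section 3]{tao}. So some coset of a nilpotent subgroup of $\Upp_n(\C)$ of
step at most $n-1$ contains at least $K^{-O(n)}|A|$ elements of $A$.

(iii) With $N$ required to be normal, the exponent in Theorem \ref{main}$'$ is
best possible up to the factor $6$. Let $r$ be even, let $D$ be the group of
matrices $\operatorname{diag}(\zeta_1,\dots,\zeta_{n-1},1)$ with all
$\zeta_i^r = 1$, and put
\[
X := \{\id\} \cup \{\id + \zeta E_{in} : i < n,\ \zeta^r = 1\},
\qquad A := XD.
\]
As $D$ normalises $X = X^{-1}$, we have $A = A^{-1}$ and $A^2 = XA$, so $A$ is
a $K$-approximate group with $K = nr$. For $g \in \langle A \rangle$ and
$v = \id + tE_{in}$ with $i < n$, one has
$gvg^{-1}v^{-1} = \id + (g_{ii}-1)tE_{in}$. Iterating from $t = 1$ shows that a
normal subgroup of $\langle A \rangle$ containing an element with
$g_{ii} \neq 1$ is not nilpotent. Any nilpotent normal subgroup therefore lies
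in $\Uni_n(\C)$, and $A$ meets at least $|D| = (K/n)^{n-1}$ of its cosets.

\end{document}
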